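# Local obstructions for temporal graphs of agents that cross or bounce

Claude

*Autonomous unpublished manuscript*

## Abstract

Csikós, Habib, Nguyen, Rabie and Viennot characterized, by forbidden ordered patterns, the temporal cliques produced by agents on a line who swap places whenever they meet. They asked for a characterization when agents need not swap.

We give one for arbitrary sequences of meetings, on both the line and the circle. We also remove the vertex ordering. A temporal graph is realizable on the line if and only if every set of at most five agents is realizable and its underlying graph has no induced cycle of length at least five. For meetings of up to $r$ agents on the line, we show that ordered patterns on $r+2$ agents suffice. All these constants are optimal.

## 1. Introduction

### The model

A *history* $G=(V;e_1,\dots,e_T)$ is a finite set of agents together with a sequence of pairs of agents, called *meetings*. A pair may meet any number of times, or never. These are the incremental temporal graphs of [1]. A *temporal clique* is a history in which every pair meets exactly once.

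Each meeting has a type: *cross*, *bounce* or *free*. An *arrangement* is a linear order of $V$ (on the line) or a circular order of $V$ (on the circle). A *realization from* $\pi_0$ is a sequence of arrangements $\pi_0,\dots,\pi_T$ such that:

- the two agents of $e_t$ are consecutive in $\pi_{t-1}$;
- $\pi_t$ arises by exchanging them if $e_t$ has type cross, equals $\pi_{t-1}$ if $e_t$ has type bounce, and may be either if $e_t$ is free.

For $S\subseteq V$, the history $G[S]$ keeps the meetings inside $S$. Realizations restrict to $G[S]$ and to prefixes, and they can be mirrored.

The *footprint* $F(G)$ is the graph of pairs that meet. The words "neighbour", "connected" and "component" refer to the footprint, while "consecutive" refers to an arrangement. A *long hole* is an induced cycle of length at least 5. It is *undominated* if some vertex outside it has no neighbour on it.

### Previous results

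The best characterizations I know of are those of [1]. They all assume that every meeting has type cross.

- The main theorem of [1] says that a temporal clique is realizable on the line if and only if some ordering of its vertices avoids four ordered patterns on three vertices.
- For arbitrary multiplicities, and relative to an initial arrangement, [1] shows that triples decide realizability on the line and quadruples decide it on the circle.
- Without an ordering, [1] has a negative result: there are minimal non-realizable histories with arbitrarily many agents.

The conclusion of [1] asks for a characterization when meeting agents need not swap, that is, when all meetings are free.

Recognition *algorithms* are known for the all-cross model [1, 2]. Villani and Casteigts [3] give one for dynamic unit disk graphs on a line, where swaps are not forced. Recent work on curves that pairwise cross or touch [4, 5] studies which pairs can touch, whereas here the sequence of meetings is prescribed.

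### New results

**Theorem A (ordered patterns).** A history $G$ is realizable from an arrangement $\pi$ if and only if $G[S]$ is realizable from $\pi|_S$ for every set $S$ of at most $h$ agents. Here $h=4$ on the line and $h=6$ on the circle. If no meeting is free, one can take $h=3$ and $h=4$ respectively.

The all-cross case is the result of [1], and the all-free case answers its question. Corollary 4 gives the patterns explicitly for temporal cliques on the line.

The next theorem needs no ordering, and is new even in the all-cross model.

**Theorem B (no ordering).** Let $\ell=5$, or $\ell=4$ if $G$ has no free meeting.

1. $G$ is realizable on the line if and only if $F(G)$ has no long hole and $G[S]$ is realizable on the line whenever $|S|\le\ell$.
2. $G$ is realizable on the circle if and only if $F(G)$ has no undominated long hole and $G[S]$ is realizable on the circle whenever $|S|\le \ell+1$.

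The large obstructions constructed in [1] have cycles as footprints. Theorem B shows that there are no others: on the line, every minimal non-realizable history with more than $\ell$ agents has a chordless cycle as its footprint.

If all pairs meet, the hole conditions are vacuous. Realizable temporal cliques are therefore characterized by finitely many *unordered* patterns in each model. For example, there are $6!/4!=30$ temporal cliques on four vertices up to isomorphism. By the counting formula of [1], 8 of them are realizable on the line with crossings only. The class in the main theorem of [1] is defined by excluding the other 22.

Finally, we allow larger meetings. In a *group history* $(V;X_1,\dots,X_T)$, each meeting is a subset $X_t\subseteq V$. It must be an interval of the linear order $\pi_{t-1}$, and $\pi_t$ arises by permuting that interval arbitrarily. The meetings of $G[S]$ are the sets $X_t\cap S$.

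**Theorem C (groups).** Let $r\ge2$. A group history with all $|X_t|\le r$ is realizable on the line from $\pi$ if and only if $G[S]$ is realizable from $\pi|_S$ whenever $|S|\le r+2$.

**None of the constants in Theorems A, B and C can be lowered** (Sections 7 and 8).

Like the algorithms in [1, 2, 3], the proofs track the possible arrangements over time. The main tool is a rigidity lemma, in the spirit of Whitney's uniqueness theorem for planar embeddings. For all-cross cliques, uniqueness up to mirroring appears in [1, 2].

## 2. Basic facts

**Lemma 1.** Consider a realization in which $a$ and $b$ meet at some time.

1. On the line, if $x$ is ever between $a$ and $b$, then $x$ meets $a$ or $b$.
2. On the circle, if $\{x,y\}$ ever separates $a$ from $b$, then one of $x,y$ meets one of $a,b$.

*Proof.* The condition is false when $a$ and $b$ meet. Only a meeting of the stated kind can change its truth value. ∎

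We use four facts, the first three of which follow directly from Lemma 1 and the definitions.

**(F1)** On the line, if $S$ is connected and $x\notin S$ has no neighbour in $S$, then $x$ stays on one fixed side of all of $S$.

**(F2)** On the circle, suppose $x\notin S$ has no neighbour in $S$. *Cutting at* $x$ turns a realization of $G[S\cup\{x\}]$ into a line realization of $G[S]$. The agents consecutive to $x$ become the ends of the line.

**(F3)** Each component is always an interval or an arc. A line realization closes up to a circle realization. Hence, using (F2), a disconnected history is realizable in either space if and only if each component is realizable on the line.

**(F4)** On the line, non-neighbours have a fixed relative order. For an induced path $x_1x_2x_3x_4$, two applications of (F1) give
$$x_1<x_3\iff x_1<x_4\iff x_2<x_4 .$$

Around a long hole $x_1\dots x_k$, (F4) would give $x_i<x_{i+2}$ for all $i$ modulo $k$, up to mirroring. This is impossible. So long holes cannot occur on the line, and by (F2) undominated long holes cannot occur on the circle.

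The conditions in all three theorems are therefore necessary. It remains to prove sufficiency and sharpness.

## 3. Rigidity

A pair $ab$ is *loose* in a history if there is a free meeting $ab$ after which neither $a$ nor $b$ meets a third agent. Loose pairs are disjoint. The *blocks* are the loose pairs and the remaining singletons. We write $B_u$ for the block of $u$.

A loose pair is consecutive at the end of every realization. We may *flip* it, by exchanging the names $a$ and $b$ in all arrangements after that free meeting. The result is another realization with the same initial arrangement.

**Lemma 2 (rigidity).** Take two realizations of $G$ in the same space. Suppose that they have the same initial arrangement, or that $F(G)$ is connected. Then their final arrangements agree up to mirroring and flips of loose pairs.

*Proof.* We use induction on $T$; the case $T=0$ is trivial. Let $uv$ be the last meeting and $H$ the history before it. Let $\rho,\rho'$ be the two arrangements at the end of $H$. Blocks refer to $H$.

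It suffices to relate $\rho$ and $\rho'$ by mirroring and by flips of loose pairs that are equal to or disjoint from $uv$. Indeed, such pairs stay loose in $G$, and their flips commute with exchanging $u$ and $v$. If the two realizations treat the last meeting differently, then it is free, so $uv$ is loose in $G$.

*Suppose the hypothesis also holds for $H$.* After mirroring, $\rho$ and $\rho'$ differ by flips. If $B_u=B_v$, we are done. Otherwise $u$ and $v$ face each other across a common boundary of their blocks, in both arrangements.

- On the line, or on a circle with at least three blocks, this boundary is unique. So neither $B_u$ nor $B_v$ is flipped.
- On a circle with two blocks, both arrangements are $u',u,v,v'$ up to mirroring, where the partners $u',v'$ may be absent.

*Otherwise $F(H)$ has exactly two components, $C_u\ni u$ and $C_v\ni v$.* By (F3), after mirroring, both arrangements list $C_u$, ending with $u$, and then $C_v$, starting with $v$.

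Both realizations give line realizations of $H[C_u]$, using (F2) on the circle. By induction, the two final orders of $C_u$ agree up to mirroring and flips. If $C_u=B_u$, the orders are equal. If not, no mirroring occurs because $B_u$ is last in both, and $B_u$ is not flipped because $u$ is last in both. The same argument applies to $C_v$. ∎

We record one consequence.

**(F5)** Suppose the footprint of a three-agent history is the path $abc$. Then there cannot be one line realization ending with $a$ in the middle and another ending with $c$ in the middle.

Indeed, only the non-edge $ac$ would be consecutive in both final orders. So no pair would be loose, and the two orders would contradict Lemma 2.

Next we fix the arrangement of a few agents by adding a few more. Let $H$ have a realization ending in $\rho$. Let $Q\subseteq K\subseteq V$, where $Q$ contains no loose pair of $H$. For each loose pair $ab$ of $H[K]$ inside $Q$, some agent outside $K$ meets $a$ or $b$ after the last free meeting $ab$. Add one such agent for each such pair, and call the resulting set $K^+$.

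**Lemma 3 (pinning).**

1. At most $\lfloor |Q|/2\rfloor$ agents are added, and none if no meeting is free. If $K$ is connected, so is $K^+$.
2. If $u\in Q$, $|B_u|=2$ and $B_u\subseteq K$, then no agent is added for a pair containing $u$.
3. $H[K^+]$ has no loose pair inside $Q$.
4. If $K^+$ is connected, every realization of $H[K^+]$ ends with $Q$ arranged as in $\rho$, up to mirroring. Without connectivity, this holds for every realization that starts as the given one does.

*Proof.* A loose pair remains loose when other agents are deleted. Together with the disjointness of loose pairs and the construction, this gives parts 1–3. Flipping a consecutive pair that is not inside $Q$ does not change the arrangement of $Q$. So part 4 follows from part 3 and Lemma 2. ∎

## 4. Ordered patterns

In several proofs, $G$ consists of a realizable history $H$ followed by a meeting $uv$ that makes it non-realizable. In this *first-failure situation*, blocks and neighbours refer to $H$.

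A *certificate* is a set $S\supseteq\{u,v\}$ such that no realization of $H[S]$ ends with $u,v$ consecutive. Then $G[S]$ is not realizable.

Note that $B_u\ne B_v$, and that these two blocks are not consecutive at the end of $H$. Otherwise flips would make $u$ and $v$ consecutive.

**Proof of Theorem A.** In this proof, all realizations start from $\pi$ or its restrictions. Pass to the shortest non-realizable prefix and fix a realization of $H$.

On the line, some agent $w$ ends between $B_u$ and $B_v$. Take $K=Q=\{u,w,v\}$. By Lemma 3, $K^+$ is a certificate. It has at most 4 agents, and 3 if no meeting is free.

On the circle, choose $a$ and $b$ in the two different gaps between $B_u$ and $B_v$. Take $K=Q=\{u,a,v,b\}$. This set contains no loose pair of $H$, since $a$ and $b$ are not consecutive. By Lemma 3, $K^+$ is a certificate. It has at most 6 agents, and 4 if no meeting is free. ∎

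For temporal cliques the patterns are easy to list. Given an ordering, call $ac$ the *long edge* of a triangle $a<b<c$. Rank the three edges by time. A triangle whose long edge is not first places two marks:

- it marks its second edge "cross";
- it marks its first edge "cross" if the long edge is second, and "bounce" if the long edge is third.

**Corollary 4.** A temporal clique with all meetings free is realizable on the line if and only if it has an ordering in which no triangle has its long edge first and no edge receives both marks.

*Proof.* Consider three agents starting in the order $abc$. Their first meeting cannot be $ac$. By symmetry, let it be $ab$.

The sequence $ab,ac,bc$ is realized exactly when $ab$ and $ac$ cross. The sequence $ab,bc,ac$ is realized exactly when $ab$ bounces and $bc$ crosses. This proves necessity.

Conversely, give type bounce to the edges marked "bounce" and type cross to all others. Every triple is then realizable from its induced order, so Theorem A with $h=3$ applies. ∎

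The four patterns of [1] say precisely that no long edge is first and no edge is marked "bounce".

## 5. Proof of Theorem B on the line

Fix $\ell$ as in Theorem B. We first examine the shortest non-realizable prefix. We then show that later meetings cannot remove all long holes.

**Lemma 5.** In the first-failure situation on the line, $F(G)$ has a long hole or there is a certificate with at most $\ell$ agents. If $u$ and $v$ lie in different components of $F(H)$, then some set of at most $\ell$ agents is a certificate for both the line and the circle.

*Proof.* Fix a realization of $H$. Positions refer to its final order.

**Case 1: $u$ and $v$ lie in different components.** If $B_u$ and $B_v$ were both end blocks of their components, we could make $u,v$ consecutive by rearranging and mirroring components and flipping blocks. So assume that the component of $u$ consists of $B_u$, a nonempty set $L$ on its left, and a nonempty set $R$ on its right.

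There are $p\in L$ and $w\in R$ such that $K=\{p,w\}\cup B_u$ is connected. If an edge joins $L$ to $R$, take its ends and use Lemma 1. Otherwise both $L$ and $R$ contain a neighbour of $B_u$.

Apply Lemma 3 with $Q=\{p,u,w\}$. A loose pair of $H[K]$ inside $Q$ must contain $u$, because $p$ and $w$ are not consecutive. Parts 1 and 2 therefore give $|K^+|\le\ell-1$.

Every line realization of $H[K^+]$ ends with $u$ between $p$ and $w$, and $v$ has no neighbour in $K^+$. By (F1) and (F2), $K^+\cup\{v\}$ is a certificate in both spaces.

**Case 2: $u$ and $v$ lie in the same component.** Say $u<v$. Flip blocks so that the partners of $u$ and $v$, if any, are not between $u$ and $v$.

Let $P$ be a shortest $u$–$v$ path in $F(H)$. If $P$ has at least five vertices, it forms a long hole with $uv$. So assume $|P|\le4$.

Suppose a connected set $K$ of at most four agents contains $u$, $v$ and an agent $w$ between them. Then Lemma 3 with $Q=\{u,w,v\}$ gives a certificate of size at most $\ell$. Assume from now on that there is no such set.

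Fix $w$ between $u$ and $v$. No vertex of $P$ is between $u$ and $v$, so $w\notin P$. Some edge of $P$ has its ends on opposite sides of $w$, so $w$ has a neighbour on $P$ by Lemma 1. Hence $P$ has exactly four vertices, say $P=upqv$.

By (F1), $p<v$ and $u<q$. Therefore
$$p<u<w<v<q .$$
By Lemma 1, $w$ meets $p$ or $q$. By symmetry, assume it meets $p$. Then $w$ does not meet $v$, since otherwise $\{u,p,w,v\}$ would be connected. There are two subcases.

- *The pair $pu$ is not loose in $H$.* Take $K=Q=\{p,u,w\}$, which is connected. Every realization of $H[K^+\cup\{v\}]$ ends with $u$ between $p$ and $w$, by Lemma 3. It has $v$ on one side of all three, by (F1). This is a certificate of size at most $\ell$.
- *The pair $pu$ is loose in $H$.* Then $\ell=5$. Take the connected set $K=\{u,p,q,v,w\}$ and $Q=\{u,w,v\}$. No agent is added, by Lemma 3(2) and because $wv$ is a non-edge. So $K$ is a certificate of size 5. ∎

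**Lemma 6.** Suppose $G[S]$ is realizable on the line whenever $|S|\le\ell$. Let $H$ be $G$ without its last meeting. If $F(H)$ has a long hole, so does $F(G)$.

*Proof.* Let the hole be $1,2,\dots,k$. We may assume that the last meeting is a chord. It splits the hole into two induced cycles whose lengths sum to $k+2$. One of these is long unless $k\in\{5,6\}$ and, after renumbering, the chord is $14$. We rule out this situation.

*Claim: some realization of $H[\{3,4,5\}]$ ends with $3$ in the middle.*

If $\ell=5$, then $k=6$, since a hole of length 5 is not realizable. Realize $G[\{1,\dots,5\}]$, drop the last step, and mirror so that $1<3$. By (F4), we have $1<4$, $2<4$ and $3<5$. Since $1$ and $4$ end consecutive, the final order has $4<3<5$.

If $\ell=4$, the same argument in $G[\{1,2,3,4\}]$ gives a final order with $2<4<3$. There are no loose pairs. So, by Lemma 2 applied to $H[\{2,3,4\}]$, a realization of $H[\{2,3,4,5\}]$ can be mirrored to end with $2<4<3$. Then (F4) gives $3<5$. This proves the claim.

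If $k=6$, the symmetry $2\leftrightarrow6$, $3\leftrightarrow5$ also gives a realization of $H[\{3,4,5\}]$ ending with $5$ in the middle. This contradicts (F5).

If $k=5$, then $\ell=4$. Realize $G[\{3,4,5,1\}]$ and drop the last step. By the claim and Lemma 2, we may assume that it ends with $4<3<5$. Applying (F4) to the path $3,4,5,1$ gives $3<1$. So $4$ and $1$ are not consecutive, a contradiction. ∎

**Proof of Theorem B(1).** Suppose all sets of at most $\ell$ agents are realizable, but $G$ is not. By Lemma 5, the footprint of the shortest non-realizable prefix has a long hole. Applying Lemma 6 to each later prefix shows that $F(G)$ has one too. ∎

## 6. Proof of Theorem B on the circle

**Lemma 7.** In the first-failure situation on the circle, $F(G)$ has an undominated long hole or there is a certificate with at most $\ell+1$ agents.

*Proof.* **Suppose $F(H)$ is disconnected.** By (F3), $H$ is realizable on the line and $G$ is not. If $u$ and $v$ lie in different components, Lemma 5 gives the certificate.

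If they lie in one component $C$, then $G[C]$ is not realizable on the line, by (F3). Apply Lemma 5 to $G[C]$ and add any agent outside $C$. This gives an undominated long hole or, by (F2), a certificate for the circle.

**Suppose $F(H)$ is connected.** Fix a realization of $H$. Let $A$ and $A'$ be the two nonempty gaps between $B_u$ and $B_v$ in its final arrangement. We choose $a\in A$, $b\in A'$ and a set $K$ as follows.

(i) Suppose $\{a,b\}\cup B_u$ or $\{a,b\}\cup B_v$ is connected for some $a\in A$ and $b\in A'$. By symmetry assume the former, and put $K=\{a,b,v\}\cup B_u$.

(ii) Otherwise, Lemma 1(2) shows that no edge joins $A$ to $A'$. So there are $a\in A$ and $b\in A'$ with neighbours in $B_u\cup B_v$. Neither block has neighbours in both gaps, so connectivity forces an edge between $B_u$ and $B_v$. Put $K=\{a,b\}\cup B_u\cup B_v$. This set is connected.

Apply Lemma 3 with $Q=\{u,a,v,b\}$. Every loose pair of $H[K]$ inside $Q$ contains $u$ or $v$. By Lemma 3(2), each of $u,v$ accounts for at most one agent of $K^+\setminus Q$: either its partner in $K$, or one added agent. Thus $|K^+|\le6$, and $|K^+|=4$ if no meeting is free.

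If $K^+$ is connected, it is a certificate by Lemma 3(4).

If not, we are in case (i) and $v$ has no neighbour in $K$. Then $v$ is in no loose pair of $H[K]$, so every added agent has a neighbour in $K\setminus\{v\}$. Hence $S=K^+\setminus\{v\}$ is connected, and $v$ has no neighbour in $S$.

Cutting at $v$ turns each realization of $H[K^+]$ into a line realization of $H[S]$. The one obtained from our fixed realization ends with $u$ between $a$ and $b$. By Lemma 3(3), no pair inside $\{a,u,b\}$ is loose in $H[S]$. So by Lemma 2 they all end with $u$ between $a$ and $b$. Again $K^+$ is a certificate. ∎

**Lemma 8.** Suppose $G[S]$ is realizable on the circle whenever $|S|\le\ell+1$. Let $H$ be $G$ without its last meeting. If $F(H)$ has an undominated long hole, so does $F(G)$.

*Proof.* Let $C$ be the hole, and let $x\notin C$ have no neighbour on $C$ in $F(H)$.

Suppose the last meeting does not join $x$ to $C$. By (F2), $G[S]$ is realizable on the line for every $S\subseteq C$ with $|S|\le\ell$. So $F(G[C])$ has a long hole: either $C$ is unchanged, or Lemma 6 applies to $G[C]$. The agent $x$ has no neighbour on this hole.

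Suppose instead that the last meeting is $x3$, where $1,2,3,4,5$ are successive vertices of $C$. Realize $G[\{1,2,3,4,x\}]$, drop the last step, and cut at $x$. By (F4), we may assume $1<3$ and $2<4$. Agent $3$ finishes at an end of the line, necessarily the right end. So the final order has $2<4<3$.

Symmetrically, $G[\{2,3,4,5,x\}]$ gives a line realization of $H[\{2,3,4\}]$ ending with $2$ in the middle. This contradicts (F5). ∎

Theorem B(2) follows by applying Lemma 7 to the shortest non-realizable prefix and Lemma 8 to each later prefix. ∎

## 7. The constants in Theorems A and B are optimal

**No free meetings.** Let all meetings have type cross. A single meeting $ac$, from the linear order $abc$ or the circular order $abcd$, shows that 3 and 4 are needed in Theorem A.

For Theorem B, take the history $12,34,14,23$. Its first three meetings lead from $1234$ to $2413$. So it is realizable on the circle but, by Lemma 2, not on the line. Every triple has just two meetings and is realizable on the line. The footprint is a 4-cycle, so 4 is needed on the line. Adding an isolated agent shows, by (F3), that 5 is needed on the circle.

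**Free meetings on the line.** Take the all-free temporal clique
$$12,\ 13,\ 14,\ 23,\ 24,\ 34,\ 15,\ 35,\ 45,\ 25 .$$
Crossing at each of its first seven meetings leads from $12345$ to $43251$. The loose pairs are then $34$ and $15$. By Lemma 2, agent $2$ ends between $3$ and $5$ in every realization of this prefix. So the clique is not realizable.

However, every four agents are realizable:

| Agent omitted | Initial order | Bounces (all other meetings cross) |
|---|---|---|
| 1 | 5234 | 34 |
| 2 | 1345 | none |
| 3 | 1245 | 24 |
| 4 | 1235 | 23 |
| 5 | 1234 | none |

Moreover, in the order $12345$ no triangle has its long edge first, so every triple is realizable from its induced order. Thus 5 is needed in Theorem B and 4 in Theorem A, even for temporal cliques.

**Free meetings on the circle.** Take the all-free history
$$34,\ 23,\ 56,\ 12,\ 45,\ 25 .$$
Its footprint has no long hole. The first five meetings have a connected footprint and can all bounce from the circular order $123456$. The loose pairs are then $12$ and $45$. By Lemma 2, $\{3,6\}$ separates $2$ from $5$ at the end of every realization of this prefix. So the history is not realizable.

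Every five agents are realizable from the order induced by $123456$:

| Agent omitted | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Crossings (all other meetings bounce) | 23, 45 | none | 45 | 56, 12 | none | 12 |

So 6 is needed in both theorems.

## 8. Group meetings: proof of Theorem C

Prepend a singleton meeting for each agent. This does not affect realizability.

In a group history $H$, call a nonempty set $L$ *loose since $s$* if $L\subseteq X_s$ and every later meeting is inside $L$ or disjoint from $L$. Every singleton is loose.

Suppose two intersecting sets $L,L'$ are loose since $s\le s'$ respectively. If $s=s'$, their union is loose. If $s<s'$, then $L'\subseteq X_{s'}\subseteq L$. So the maximal loose sets partition $V$. In this section we call them the *blocks*.

**Lemma 9.** Let $H$ be realizable from $\pi$, and consider its realizations from $\pi$.

1. Agents in different blocks end in the same relative order in all these realizations.
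2. Each block ends as an interval.
3. Independently for each block $B$, we may prescribe its final order to be the final order of any realization of $H[B]$, from any initial order.

*Proof.* For two realizations, let $D_t$ be the graph of pairs that they order differently at time $t$. The graphs $D_{t-1}$ and $D_t$ differ only inside $X_t$. In both graphs, an agent outside $X_t$ is joined to all of $X_t$ or to none of it.

Let $L$ be a component of $D_t$ with $L\not\subseteq X_t$. If $X_t$ intersects $L$, then some $c\in L\setminus X_t$ is joined to an agent of $X_t$, and hence to all of $X_t$. In that case $X_t\subseteq L$, and edges inside $X_t$ do not affect connectivity. So $X_t$ is always inside $L$ or disjoint from it, and $L$ is also a component of $D_{t-1}$.

Take a component $L$ of the final graph with $|L|\ge2$, and go backwards in time. Since $D_0$ has no edges, we reach a time $s$ with $L\subseteq X_s$. At the first such time reached, $L$ is loose since $s$. This proves part 1.

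Now let a block $B$ be loose since $s$, and fix $b\in B$. Modify a realization of $H$ from time $s$ onwards: delete $B\setminus\{b\}$, and replace $b$ by the current order in a chosen realization of $H[B]$. Step $s$ is valid because $B\subseteq X_s$. Later steps are valid because their meetings are inside $B$ or disjoint from it.

In the modified realization, $B$ ends as an interval with the chosen order, and the order on $V\setminus B$ is unchanged. Together with part 1, this proves parts 2 and 3. ∎

Write $H-z$ for $H[V\setminus\{z\}]$. Let $a,b$ lie in different blocks of $H$. Call $z\notin\{a,b\}$ *essential for $ab$* if $a$ and $b$ lie in one block $L_z$ of $H-z$.

For such a $z$, fix $s_z$ such that $L_z$ is loose since $s_z$ in $H-z$. Then $L_z\subseteq X_{s_z}$, and
$$t>s_z,\quad X_t\cap L_z\neq\emptyset\quad\Longrightarrow\quad X_t\subseteq L_z\cup\{z\}.\tag{$*$}$$

**Lemma 10.** If some agent is essential for $ab$, then there is an essential agent $y$ such that $X_{s_y}$ contains all the other essential agents.

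*Proof.* Let $\Gamma_s$ be the graph joining agents that share a meeting after time $s$.

For each essential $z$, there is a path in $\Gamma_{s_z}$ from $\{a,b\}$ to $z$. Otherwise, by $(*)$, the set reachable from $\{a,b\}$ would lie in $L_z$. It would then be loose in $H$, although $a$ and $b$ are in different blocks. By $(*)$ again, all vertices of this path other than $z$ lie in $L_z$.

It follows that distinct essential agents $y,z$ satisfy
$$y\in L_z\quad\text{or}\quad z\in L_y.\tag{$**$}$$
To see this, assume $s_z\le s_y$. The path to $y$ is also a path in $\Gamma_{s_z}$. If it contains $z$, then $z\in L_y$. If it avoids $z$, then $(*)$ gives $y\in L_z$.

Choose an essential $z$ with $s_z$ least, and let $W=X_{s_z}\cup\{z\}$. For every essential $y$ we have $L_y\subseteq X_{s_y}\subseteq W$. This is clear if $s_y=s_z$, and otherwise follows from $(*)$ because $a\in X_{s_y}$.

If all essential agents lie in $W$, then $z$ is as required. Otherwise take an essential $y\notin W$. It lies in no set $L_{y'}$. So by $(**)$, every other essential agent lies in $L_y\subseteq X_{s_y}$. ∎

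**Proof of Theorem C.** Take a minimal set of agents that is not realizable from its induced order, and call it $V$. Pass to the shortest non-realizable prefix $G$ on $V$. It consists of a realizable history $H$ followed by a meeting $Z$. We must show $|V|\le r+2$.

Suppose $Z$ lies inside a block $B$ of $H$. If $B=V$, then $|V|\le r$. Otherwise $G[B]$ is realizable by minimality. Lemma 9 then gives a realization of $H$ ending with $Z$ as an interval, a contradiction.

So assume that the first and last blocks $B,B'$ intersecting $Z$, in the final order, are distinct. Choose $u\in Z\cap B$ and $v\in Z\cap B'$.

**Case 1: a block between $B$ and $B'$ contains an agent $w\notin Z$.** For each $z\notin\{u,w,v\}$, the history $G-z$ is realizable. So some realization of $H-z$ does not end with $u<w<v$, while the restriction of a realization of $H$ does. By Lemma 9(1), $z$ is essential for $uw$ or for $wv$.

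If neither pair has essential agents, then $|V|=3$. If only one does, say $uw$, then Lemma 10 gives $V\subseteq X_{s_y}\cup\{y,v\}$.

Otherwise let $y,y'$ be given by Lemma 10 for the two pairs, with times $s,s'$. By symmetry assume $s\le s'$. Since $w\in L_y\cap X_{s'}$, we have $X_{s'}\subseteq X_s\cup\{y\}$, either trivially or by $(*)$. Hence $V\subseteq X_s\cup\{y,y'\}$. In every subcase, $|V|\le r+2$.

**Case 2: all blocks between $B$ and $B'$ lie inside $Z$.** Suppose $H[B]$ could end with $Z\cap B$ as a final segment, and $H[B']$ with $Z\cap B'$ as an initial segment. Then Lemma 9 would realize $G$. So, by symmetry, assume the first is impossible.

Let $z\notin B\cup\{v\}$ and realize $G-z$. Just before the last meeting, $v$ is not to the right of all of $B$, since otherwise $Z\cap B$ would be a final segment of $B$. By Lemma 9(1), $v$ shares a block of $H-z$ with an agent of $B$. Since $B$ is loose in $H-z$, this block contains $B\cup\{v\}$.

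Thus every $z\notin B\cup\{v\}$ is essential for $uv$. If there is no such $z$, then $|V|\le r+1$. Otherwise take $y$ from Lemma 10. The set $B\setminus\{y\}$ is loose in $H-y$ and contains $u$, so it lies in $L_y$. Hence $V\subseteq X_{s_y}\cup\{y\}$, and again $|V|\le r+1$. ∎

**Sharpness.** Start from the order $p_0,\dots,p_{r-1},x,p_r$. Let the meetings be
$$\{p_1,\dots,p_{r-1},x\},\quad p_0p_1,\quad p_1p_2,\quad\dots,\quad p_{r-1}p_r .$$
After the first meeting, $x$ lies between $p_0$ and $p_r$, and nobody can pass it again. So it permanently separates some pair $p_i,p_{i+1}$, and the history is not realizable.

If $x$ is deleted, no agent needs to move. If $p_i$ is deleted, the first meeting can put $x$ in the place of $p_i$, and no further move is needed. So all $r+2$ agents are required to detect the obstruction. ∎

## References

[1] M. Csikós, M. Habib, M.-H. Nguyen, M. Rabie and L. Viennot, *Forbidden patterns in temporal graphs resulting from encounters in a corridor*, arXiv:2302.07666.

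[2] Y. Chen, *Note on the capacity and geometric realizability of combinatorial mobile sensor networks*, arXiv:1910.04162.

[3] N. Villani and A. Casteigts, *Some thoughts on dynamic unit disk graphs*, 2021; as described in [1, §1.3].

[4] *On the maximum number of tangencies among 1-intersecting curves*, arXiv:2603.11885.

[5] *Characterizing touching graphs of bi-infinite 1-intersecting curve arrangements*, arXiv:2612.12109.
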